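\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Vtyp}{\mathcal{V}_{\text{typ}}}
\newcommand{\eR}{\mathbb{R}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\orig}{\underline{0}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inr}{inr}
\DeclareMathOperator{\outr}{outr}
\DeclareMathOperator{\meanw}{meanw}

\begin{document}

\title{On empty balls and the shape of the typical \\ Poisson-Voronoi cell in high dimensions}
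\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Irlbeck, Kabluchko and M\"uller proved that the suitably rescaled inradius, outradius, diameter and
mean width of the typical Poisson-Voronoi cell tend in probability to $1/2, 1, 2, 2$ as the dimension
grows. We give a short, self-contained proof. Its only probabilistic inputs are the probability that a
ball contains no Poisson point and Markov's inequality. All four upper bounds follow deterministically
from one lemma on empty balls near the origin.
\end{abstract}

\section{Introduction and statement of results}

Let $\Zcal$ be a homogeneous Poisson point process of intensity $\lambda>0$ in $\eR^d$. Assigning every
location in space to its nearest point of $\Zcal$ produces the {\em Poisson-Voronoi tessellation}.
Its {\em typical cell} is the cell that the origin $\orig$ receives when it is inserted as an extra point:
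$$ \Vtyp := \{ x \in \eR^d : \norm{x} \leq \norm{x-z} \text{ for all } z \in \Zcal \}. $$
Background on this model can be found in~\cite{SchneiderWeil}.

We are interested in the outradius, inradius, diameter and mean width of $\Vtyp$ for large $d$.
(These are defined in Section~\ref{sec:prelim}.) Writing $\kappa_d$ for the volume of the unit ball,
the natural unit of length is
$$ \rho := (\lambda\kappa_d)^{-1/d}, $$
the radius of a ball that contains one Poisson point on average. The purpose of this note is to give a
simpler proof of the main theorem of Irlbeck, Kabluchko and M\"uller (Theorem~1 in~\cite{IKM}).

\begin{theorem}[\cite{IKM}]\label{thm:main}
Let the intensity $\lambda=\lambda(d)>0$ depend on $d$ in an arbitrary way. Then
$$ \frac{\outr(\Vtyp)}{\rho} \xrightarrow[d\to\infty]{\Pee} 1, \hspace{5ex}
   \frac{\inr(\Vtyp)}{\rho} \xrightarrow[d\to\infty]{\Pee} \frac12, $$
$$ \frac{\diam(\Vtyp)}{\rho} \xrightarrow[d\to\infty]{\Pee} 2, \hspace{5ex}
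   \frac{\meanw(\Vtyp)}{\rho} \xrightarrow[d\to\infty]{\Pee} 2. $$
\end{theorem}

\noindent
We point out that in the June 2025 version of~\cite{IKM} the denominators are printed as
$(\lambda\kappa_d)^{1/d}$. This is a misprint, since lengths scale like $\lambda^{-1/d}$. The proof there
treats $\lambda\kappa_d=1$, where the two expressions agree, and its rescaling step gives the statement above.

The difficulty in Theorem~\ref{thm:main} lies in the upper bounds, where one has to control all directions
(for the outradius) and all centres (for the inradius) at once. In~\cite{IKM} this is done by two separate
union bounds over a fine grid of cubes, which are counted using Stirling's formula. The first locates the
vertices of $\Vtyp$ and is summed over infinitely many annuli. The second runs over the possible centres
of an inscribed ball. It relies on the first, and on an inequality comparing the probabilities that
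$\Vtyp$ contains a shifted and a centred ball.

Our proof uses no grid, no vertices and no estimate for $\kappa_d$. One application of Markov's inequality
shows that no ball of radius $(1+\eps)\rho$ centred near the origin is free of Poisson points. By
convexity, this bounds the outradius. The main new observation is that it bounds the inradius too, so that
the second union bound can be dropped altogether. Indeed, the ball of radius $(1-\eps)\rho$ around the origin
is likely to be empty. If we enlarge it slightly and push it a little in any direction, then it must catch a
Poisson point, and that point can only lie on the side towards which we pushed.

Several ingredients come from earlier work. The lower bounds for the inradius and mean width are
essentially those of~\cite{IKM}, and are included to keep the proof complete. So is the remark that a
Poisson point $z$ with $p^tz\geq0$ limits an inscribed ball centred at $p$ to radius $\norm{z}/2$.
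Turning a small uncovered volume into a complete covering by enlarging the radii, as we do in
Lemma~\ref{lem:empty}, is a standard device in the theory of coverings; see Rogers~\cite{Rogers57,Rogers59}.
In fixed dimension, Calka and Chenavier~\cite{CalkaChenavier} studied large cells through coverings by balls
centred at the Poisson points, and Calka, D'Errico and Enriquez~\cite{CDE} found the sharp tail of the largest
norm of a point of $\Vtyp$. In high dimensions, the volume of $\Vtyp$ and of its intersections with
balls was studied by Alishahi and Sharifitabar~\cite{AS}. Finally, it is reported in~\cite{IKM} that
Alishahi's PhD thesis proves $\outr(\Vtyp)/\inr(\Vtyp)\to2$ in probability. We have not seen that thesis.

\section{Notation and preliminaries\label{sec:prelim}}

We write $B(x,r)$ for the open ball with centre $x$ and radius $r$, and $x^ty$ for the inner product.
Lebesgue measure is denoted by $\vol$, and the uniform probability measure on the unit sphere $S^{d-1}$ by
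$\sigma$.

Let $K\subseteq\eR^d$ be convex. Its {\em inradius} $\inr(K)$ is the supremum of the radii of the balls
contained in $K$, and its {\em outradius} $\outr(K)$ is the infimum of the radii of the balls containing $K$.
In both cases the centre is arbitrary. Its {\em diameter} is $\diam(K):=\sup_{x,y\in K}\norm{x-y}$.
With $h(u,K):=\sup_{x\in K}u^tx$, the width of $K$ in the direction $u\in S^{d-1}$ is $h(u,K)+h(-u,K)$, and
its average is the {\em mean width}
$$ \meanw(K) := 2\int_{S^{d-1}} h(u,K)\,\sigma(\mathrm{d}u). $$
No width exceeds the diameter, so that
\begin{equation}\label{eq:chain}
\meanw(K) \leq \diam(K) \leq 2\outr(K).
\end{equation}

We call a ball {\em empty} if it contains no point of $\Zcal$. The definition of $\Vtyp$ can be restated as
\begin{equation}\label{eq:cell}
x\in\Vtyp \quad\Longleftrightarrow\quad B(x,\norm{x}) \text{ is empty}
\quad\Longleftrightarrow\quad x^tz\leq\norm{z}^2/2 \text{ for all } z\in\Zcal.
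\end{equation}
In particular, $\Vtyp$ is closed and convex and contains $\orig$.

\section{Proofs}

The process $\Zcal/\rho$ is Poisson of intensity $\lambda\rho^d=1/\kappa_d$, and its typical cell is
$\Vtyp/\rho$. We may therefore assume that $\lambda=1/\kappa_d$, that is, $\rho=1$. Then
\begin{equation}\label{eq:void}
\Pee\big( B(x,r) \text{ is empty} \big) = e^{-r^d} \geq 1-r^d \qquad (x\in\eR^d,\ r>0).
\end{equation}
From now on we fix $0<\eps<1$.

\subsection{Empty balls near the origin}

We consider the following two events:
\begin{itemize}
\item[(A)] the ball $B(\orig,1-\eps)$ is empty;
\item[(B)] none of the balls $B(y,1+\eps)$ with $\norm{y}\leq2$ is empty.
\end{itemize}

\begin{lemma}\label{lem:empty}
With probability $1-o_d(1)$, both {\rm(A)} and {\rm(B)} hold.
\end{lemma}

\begin{proof}
By~\eqref{eq:void}, (A) fails with probability at most $(1-\eps)^d$. For (B), let
$$ W := \{ x\in B(\orig,3) : B(x,1+\eps/2) \text{ is empty} \}. $$
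If $B(y,1+\eps)$ is empty and $\norm{y}\leq2$, then $B(y,\eps/2)\subseteq W$ by the triangle inequality.
Hence Markov's inequality, Fubini's theorem and~\eqref{eq:void} give
$$ \Pee\big(\text{(B) fails}\big) \leq \frac{\Ee\vol(W)}{\kappa_d(\eps/2)^d}
= (6/\eps)^d\cdot e^{-(1+\eps/2)^d} = o_d(1). $$
\end{proof}

\subsection{The outradius, diameter and mean width}

In view of~\eqref{eq:chain}, we only need an upper bound on the outradius and a lower bound on the mean width.

\begin{lemma}\label{lem:outr}
If {\rm(B)} holds, then $\Vtyp\subseteq B(\orig,1+\eps)$.
\end{lemma}

\begin{proof}
Otherwise $\Vtyp$, being convex and containing $\orig$, contains a point $y$ with $\norm{y}=1+\eps$.
By~\eqref{eq:cell} the ball $B(y,1+\eps)$ is then empty, contradicting (B).
\end{proof}

\begin{lemma}\label{lem:meanw}
With probability $1-o_d(1)$, we have $\meanw(\Vtyp)\geq2(1-\eps)^2$.
\end{lemma}

\begin{proof}
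Let $X:=\sigma(\{u\in S^{d-1} : (1-\eps)u\notin\Vtyp\})$. We have $h(u,\Vtyp)\geq0$ for every $u$, and
$h(u,\Vtyp)\geq1-\eps$ whenever $(1-\eps)u\in\Vtyp$. So $\meanw(\Vtyp)\geq2(1-\eps)(1-X)$.
By Fubini's theorem, \eqref{eq:cell} and~\eqref{eq:void} we have $\Ee X\leq(1-\eps)^d$, and hence
$\Pee(X>\eps)\leq(1-\eps)^d/\eps=o_d(1)$.
\end{proof}

\subsection{The inradius}

No further probability estimate is needed for the inradius.

\begin{lemma}\label{lem:inr}
If {\rm(A)} and {\rm(B)} hold, then $1-\eps\leq2\inr(\Vtyp)\leq(1+\sqrt{\eps})^2$.
\end{lemma}

\begin{proof}
If $\norm{x}\leq(1-\eps)/2$ then $B(x,\norm{x})\subseteq B(\orig,1-\eps)$, so $x\in\Vtyp$ by (A)
and~\eqref{eq:cell}. This proves the lower bound.

Now suppose that $B(p,r)\subseteq\Vtyp$. Pick $y$ with $\norm{y}=2\sqrt{\eps}$ such that $p$ is a
non-negative multiple of $y$. By (B) there is a $z\in\Zcal$ with $\norm{z-y}<1+\eps$, and by (A) we have
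$\norm{z}\geq1-\eps$. Therefore
$$ 2y^tz = \norm{y}^2+\norm{z}^2-\norm{z-y}^2 > 4\eps+(1-\eps)^2-(1+\eps)^2 = 0, $$
and so $p^tz\geq0$. The point $x:=p+rz/\norm{z}$ lies in the closed set $\Vtyp$, so~\eqref{eq:cell} gives
$r\norm{z}\leq x^tz\leq\norm{z}^2/2$. We conclude that
$$ 2r \leq \norm{z} \leq \norm{y}+\norm{z-y} < 2\sqrt{\eps}+1+\eps = (1+\sqrt{\eps})^2. $$
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
By Lemmas~\ref{lem:empty}--\ref{lem:inr} and~\eqref{eq:chain}, with probability $1-o_d(1)$ we have
\begin{equation}\label{eq:final}
\begin{gathered}
2(1-\eps)^2 \leq \meanw(\Vtyp) \leq \diam(\Vtyp) \leq 2\outr(\Vtyp) \leq 2(1+\eps), \\
1-\eps \leq 2\inr(\Vtyp) \leq (1+\sqrt{\eps})^2.
\end{gathered}
\end{equation}
As $\eps$ can be taken arbitrarily small, all four limits follow.
\end{proofof}

\section{Discussion and suggestions for further work}

It is asked in~\cite{IKM} how quickly $\eps$ may decrease with $d$. Our estimates give a partial answer at no
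extra cost. Adding them up shows that, for every $d$ and every $0<\eps<1$, the probability
that~\eqref{eq:final} fails is at most
$$ (1+1/\eps)\cdot(1-\eps)^d + (6/\eps)^d\cdot e^{-(1+\eps/2)^d}. $$
For $\eps=3\ln d/d$ we have $(1-\eps)^d\leq d^{-3}$, $(1+\eps/2)^d=(1+o_d(1))d^{3/2}$ and
$(6/\eps)^d=e^{O(d\ln d)}$, so this bound is $O(d^{-2})$. Thus, with probability $1-O(d^{-2})$, the rescaled
outradius, diameter and mean width are within $O(\ln d/d)$ of their limits, and the rescaled inradius is
within $O(\sqrt{\ln d/d})$ of its limit. We do not claim that these rates are optimal.

After rescaling, the process $\Zcal$ entered the argument only through~\eqref{eq:void}, and independence was
never used. It would be interesting to know what the same approach yields for other point processes whose void
probabilities can be estimated on balls. The results of~\cite{IKM} on the faces and on the (minimal) width of
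$\Vtyp$ are separate from Theorem~\ref{thm:main}. We have not addressed them, nor the conjecture made there
that the rescaled width converges to a constant.

\begin{thebibliography}{9}

\bibitem{AS}
K.~Alishahi and M.~Sharifitabar.
Volume degeneracy of the typical cell and the chord length distribution for Poisson-Voronoi tessellations in
high dimensions.
{\em Adv. in Appl. Probab.}, 40:919--938, 2008.

\bibitem{CalkaChenavier}
P.~Calka and N.~Chenavier.
Extreme values for characteristic radii of a Poisson-Voronoi tessellation.
{\em Extremes}, 17:359--385, 2014.

\bibitem{CDE}
P.~Calka, C.~D'Errico, and N.~Enriquez.
Sharp asymptotics for the maximal distance from the boundary to the nucleus of a typical Poisson-Voronoi cell.
Preprint, arXiv:2511.11189, 2025.

\bibitem{IKM}
M.~Irlbeck, Z.~Kabluchko, and T.~M\"uller.
On the shape of the typical Poisson-Voronoi cell in high dimensions.
Preprint, arXiv:2506.02607, 2025.

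\bibitem{Rogers57}
C.~A. Rogers.
A note on coverings.
{\em Mathematika}, 4:1--6, 1957.

\bibitem{Rogers59}
C.~A. Rogers.
Lattice coverings of space.
{\em Mathematika}, 6:33--39, 1959.

\bibitem{SchneiderWeil}
R.~Schneider and W.~Weil.
{\em Stochastic and Integral Geometry}.
Springer, Berlin, 2008.

\end{thebibliography}

\end{document}
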